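\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{The Optimal Surface Area Deviation of the Euclidean Ball\\
and a Polytope with a Given Number of $k$-Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the smallest surface area deviation
between the Euclidean ball in $\R^n$ and an arbitrarily positioned polytope with
at most $M$ faces of dimension $k$, for all $n$, $k$ and $M$. For facets we also
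find the exact constant as the dimension tends to infinity. Both results are
proved for the volume deviation as well.
\end{abstract}

\section{Introduction and main results}

How many faces does a polytope need in order to be close to the Euclidean unit
ball $B_2^n$? The answer depends on which faces are counted, on how closeness is
measured, and on whether the polytope has to be inscribed or circumscribed. We
put no condition on its position. We use the volume deviation
$\Delta_v(K,L)=\vol_n(K\triangle L)$ and, above all, the surface area deviation
\[
\Delta_s(K,L)=\vol_{n-1}(\partial(K\cup L))-\vol_{n-1}(\partial(K\cap L)).
\]

Hoehner, Sch\"utt and Werner \cite{HSW} showed that for large $M$ some polytope
with $M$ vertices has relative surface area deviation at most $CM^{-2/(n-1)}$
from the ball, while every polytope with $M$ facets has relative deviation at
least $cM^{-2/(n-1)}$. The volume analogues are in \cite{LSW}. Kur \cite{Kur}
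proved that both facet bounds have the right order. For vertices, Gorodzha,
Hoehner and Kur \cite{GHK} recently found that the best relative volume deviation
is of the order $n^{-1/2}M^{-2/(n-1)}$ for large $M$. They also treat
subexponential $M$, and they locate the asymptotic constant within a factor $2$.

Gruber \cite[p.~216]{Gruber} asked what happens when the number $f_k(P)$ of
$k$-dimensional faces is prescribed, $1\le k\le n-2$. For the volume deviation
and large $M$, B\"or\"oczky \cite{Bor} bounded the coefficient of $M^{-2/(n-1)}$
from below by $c/n$. For $k\le n/2$ this improves to $c/\sqrt n$ by \cite{GHK} and
Hinman's inequality $f_k\ge f_0$ \cite{Hin}. For $k\ge\lceil n/2\rceil-1$ the
lower bound $c$ was obtained for both deviations in \cite{HSW2}. We show that the
true coefficient is
\[
\alpha_{n,k}=\frac{(k+1)\sqrt{n-k}}{n}.
\]

\begin{theo}\label{upper}
There is an absolute constant $C$ such that for all $n\ge2$, $0\le k\le n-1$ and
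$M\ge\binom{n+1}{k+1}$ there is a polytope $P$ in $\R^n$ with $f_k(P)\le M$ and
\[
\frac{\Delta_s(B_2^n,P)}{\vol_{n-1}(\partial B_2^n)}
\le C\min\left\{1,\frac{\alpha_{n,k}}{M^{\frac2{n-1}}-1}\right\}.
\]
The same holds for $\Delta_v(B_2^n,P)/\vol_n(B_2^n)$.
\end{theo}

Approximating polytopes are always $n$-dimensional, so the condition on $M$ only
says that a simplex is admissible. The letters $c,C,\eps_0$ stand for positive
absolute constants, whose values may differ between occurrences.

The proof uses two random constructions. For $k<n/2$ we dilate the convex hull of
random points on the sphere, as in \cite{LSW,HSW,GHK}, and count its $k$-faces.
For $k\ge n/2$ we build the polytope from a product of $n-k$ Voronoi tilings. The
bound cannot be improved for any value of the parameters.

\begin{theo}\label{lower}
There is an absolute constant $c>0$ such that for all $n\ge2$, $0\le k\le n-1$
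and all polytopes $P$ in $\R^n$ with $f_k(P)\le M$,
\[
\frac{\Delta_s(B_2^n,P)}{\vol_{n-1}(\partial B_2^n)}
\ge c\min\left\{1,\frac{\alpha_{n,k}}{M^{\frac2{n-1}}-1}\right\}.
\]
The same holds for $\Delta_v(B_2^n,P)/\vol_n(B_2^n)$.
\end{theo}

For $k=0$, Theorem \ref{upper} improves the main theorem of \cite{HSW} by the
factor $\sqrt n$ and removes the restriction to large $M$. This gain was
discovered in \cite{GHK}, which also lists the surface area deviation among its
subjects, and we claim no priority for $k=0$. What is new in Theorems \ref{upper}
and \ref{lower} is the range $1\le k\le n-2$. The lower bounds quoted above are
raised by a factor of order $k+1$ in its first half and $\sqrt{n-k}$ in its second
half, and they are matched by constructions.

A simple polytope with $N$ vertices has at most $2^nN$ faces. Taking
$k=\lfloor n/2\rfloor$ in Theorem \ref{lower}, we gain a factor $\sqrt n$ in the
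corollary of \cite{HSW}.

\begin{cor}
Every simple polytope $P$ in $\R^n$, $n\ge2$, with at most $N$ vertices satisfies
\[
\Delta_s(B_2^n,P)\ge c\,\vol_{n-1}(\partial B_2^n)
\min\bigl\{1,\sqrt n\,N^{-\frac2{n-1}}\bigr\}.
\]
\end{cor}

For facets we can identify the constant. Let $\mathsf G$ have the Gumbel
distribution, $\PP(\mathsf G\le y)=\exp(-e^{-y})$, and put
\[
c_s=\min_{y\in\R}\Bigl(\E|\mathsf G-y|+\PP(\mathsf G\le y)-\tfrac12\Bigr)
\approx0.877,\qquad c_v=\min_{y\in\R}\E|\mathsf G-y|\approx0.968 .
\]

\begin{theo}\label{sharp}
Let $n\to\infty$ and let $M=M_n$ satisfy $M^{1/n}\to\infty$. Then
\[
M^{\frac2{n-1}}\inf_{f_{n-1}(P)\le M}
\frac{\Delta_s(B_2^n,P)}{\vol_{n-1}(\partial B_2^n)}\to c_s,\qquad
M^{\frac2{n-1}}\inf_{f_{n-1}(P)\le M}\frac{\Delta_v(B_2^n,P)}{\vol_n(B_2^n)}\to c_v.
\]
\end{theo}

The upper bound $c_v$ is due to Kur \cite{Kur}, and the lower bound in \cite{GHK}
is $\log2$. Theorem \ref{sharp} says that random facets are asymptotically
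optimal, a question raised in \cite{HK}. It also shows that the constant
$\mathrm{ldiv}_{n-1}$ in Ludwig's formula for smooth bodies \cite{Lud} tends to
$c_v/(\pi e)$. We do not determine the exact constant for any $k<n-1$.

\section{Notation and auxiliary lemmas}

We write $B=B_2^n$, $d=n-1$, $\omega=\vol_d(S^{n-1})$ and $\alpha=\alpha_{n,k}$.
Note that $(n-k)^{-1/2}\le\alpha\le\sqrt{n-k}$. The uniform probability on
$S^{n-1}$ is $\sigma$. We write $|x|$ for the Euclidean norm, $|K|$ for volume,
$|\partial K|$ for surface area, $[\,\cdot\,]$ for the convex hull, and
$\|\cdot\|_p$ for the $L^p$ norm of a random variable. Equality up to absolute
constants is denoted by $\asymp$.

For $0\le h<1$ let $r=\sqrt{1-h^2}$ and $\phi(h)=\sigma\{\theta:\theta_1\ge h\}$.
The number $\psi=\vol_d(B_2^d)/\omega$ satisfies $\psi\le1/\pi$ and
$\psi\asymp n^{-1/2}$. We use the standard estimates for caps
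\begin{equation}\label{caps}
-\phi'(h)=d\psi r^{d-2},\qquad
\max\Bigl\{\psi,\frac c{1+h\sqrt n}\Bigr\}\le\frac{\phi(h)}{r^d}
\le\min\Bigl\{\frac12,\frac\psi h\Bigr\}.
\end{equation}

For a polytope $P$ we have $\Delta_s(B,P)=D_++D(1)$, where
\[
D_+=|\partial P|-|\partial(P\cap B)|\ge0,\qquad
D(t)=t^d\omega-|\partial(P\cap tB)|\ge0 .
\]
Suppose that $0$ is an interior point of $P$. Let $\rho$ be the radial function
of $P$, and let $\gamma(\theta)$ be the angle between $\theta$ and the outer normal
at $x=\rho(\theta)\theta$. The radial projection from $\partial P$ to the sphere
has Jacobian $J=|x|^{-d}\cos\gamma$. Hence
\begin{equation}\label{radial}
\frac{D_+}\omega=\int_{\rho>1}\Bigl(\frac{\rho^d}{\cos\gamma}-1\Bigr)d\sigma,\quad
\frac{D(t)}\omega=\int_{\rho<t}\Bigl(t^d-\frac{\rho^d}{\cos\gamma}\Bigr)d\sigma,\quad
\Delta_s(B,P)\le\int_{\partial P}|1-J| .
\end{equation}
By the first lemma it is enough to bound $\Delta_s$ from above and $\Delta_v$
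from below.

\begin{lemma}\label{compare}
If $\Delta_s(B,P)\le\eps\omega$ with $\eps\le1/6$, then
$\Delta_v(B,P)\le155\eps|B|$.
\end{lemma}

\begin{proof}
The origin is interior to $P$, since otherwise $P\cap B$ lies in a half ball and
$D(1)\ge(\frac12-\psi)\omega>\omega/6$. By (\ref{radial}),
\[
V:=\omega\int(1-\rho^d)_+\,d\sigma=D(1)+\int_{\partial P\cap B}(1-\cos\gamma).
\]
As in \cite{HSW}, push $\partial P\cap B$ to the sphere along the outer normals.
Up to null sets this map is injective and lands outside $P$. Its Jacobian is
$(1-|x|^2\sin^2\gamma)^{-1/2}$, so
$D(1)\ge\frac12\int_{\partial P\cap B}|x|^2\sin^2\gamma$. Thus the points with
$|x|\ge1/3$ contribute at most $18D(1)$ to the integral of $1-\cos\gamma$. Since
$D(1/3)\ge0$, the other points have area at most
$3^{-d}\omega\,\sigma(\rho<1/3)\le V/2$. Hence $V\le38\eps\omega$ and
$|B\setminus P|\le76\eps|B|$. Finally $|\partial P|\le(1+\eps)\omega$, so
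$|P|\le(1+3\eps)|B|$ by the isoperimetric inequality, and
$\Delta_v(B,P)=|P|-|B|+2|B\setminus P|$.
\end{proof}

\begin{lemma}[\cite{Miles}]\label{miles}
Let $n\ge3$ and let $x_1,\dots,x_n$ be independent with law $\sigma$.

(i) If $1\le k\le d$ and $h$ is the distance from $0$ to the affine hull of
$x_1,\dots,x_{k+1}$, then $1-h^2$ has the beta distribution with parameters $kd/2$
and $(n-k)/2$.

(ii) Write $x_i=h\xi+rU_i$, $i\le n$, with unit vectors $\xi$ and $U_i\perp\xi$.
The joint law is proportional to
$r^{n^2-2n-1}\vol_d([U_1,\dots,U_n])\,dU_1\cdots dU_n\,dh\,d\sigma(\xi)$.
\end{lemma}

Fluctuations of the size $n^{-3/2}$ in the next lemma are also the source of the
gain in \cite{GHK}.

\begin{lemma}\label{simplex}
Let $n\ge4$ and let $U_1,\dots,U_n\in S^{d-1}$ have joint density proportional to
$\vol_d([U_1,\dots,U_n])^2$. Let $\lambda$ be independent of them and uniform on
$\{\lambda\in\R_+^n:\sum\lambda_i=1\}$. Put $Y=|\sum\lambda_iU_i|^2$ and
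$y_0=2/(n+1)$. Then $\|Y-y_0\|_p\le Cpn^{-3/2}$ for $1\le p\le\sqrt n$.
\end{lemma}

\begin{proof}
Let $D_i=(-1)^i\det(U_j)_{j\ne i}$. The given density is proportional to
$(\sum D_i)^2$. Changing the signs of the $U_i$ turns this into
$(\sum\pm D_i)^2$ with the same signs. Consider the law with density proportional
to $\sum D_i^2$, which is invariant under sign changes. Relative to it, the given
law has density $(\sum D_i)^2/\sum D_i^2$, whose second moment is at most $3$ by
Khintchine's inequality. By the Cauchy--Schwarz inequality and symmetry, it is
therefore enough to bound $\|Y-y_0\|_q$, $q=2p$, under the density proportional to
$D_n^2$.

Now $U_n$ is uniform and independent of the rest. The Gram matrix of $d$
independent uniform unit vectors in $\R^m$, $m\ge d$, has density proportional to
$\det^{(m-d-1)/2}$. So the Gram matrix of $U_1,\dots,U_d$ is distributed as that
of independent uniform unit vectors in $\R^{d+2}$. Fix $\lambda$. Then
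$Y_i=|\sum_{j\le i}\lambda_jU_j|^2$ satisfies
\[
Y_i=Y_{i-1}+\lambda_i^2+2\lambda_i\sqrt{Y_{i-1}}\,\tau_i
\]
with independent symmetric $\tau_i$ and $\|\tau_i\|_q\le C\sqrt{q/n}$. Martingale
differences $m_i$ obey $\|\sum m_i\|_q^2\le(q-1)\sum\|m_i\|_q^2$ \cite{Rio}, and
$(Y_i)$ is a submartingale. Thus $e=\|Y-|\lambda|^2\|_q$ satisfies
$e^2\le Cq^2n^{-1}|\lambda|^2(|\lambda|^2+e)$. As $q\le2\sqrt n$, we get
$e\le Cqn^{-1/2}|\lambda|^2$.

It remains to average over $\lambda$. The simplex has Poincar\'e constant at most
$C/n^2$ \cite{BW}, and $\E|\lambda|^2=y_0$. Exponential concentration gives
$\||\lambda|-\sqrt{y_0}\|_{2q}\le Cq/n$, and so
$\||\lambda|^2-y_0\|_q\le Cqn^{-3/2}$.
\end{proof}

The last lemma uses the sampling argument of Clarkson and Shor \cite{CS}. For
closely related bounds see \cite{HLO}.

\begin{lemma}\label{depth}
Consider a Poisson process in $\R^m$ with finite, absolutely continuous intensity
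measure $\mu$. If every half-space containing the point $o$ has measure at least
$\tau$, then $o$ fails to be interior to the convex hull of the process with
probability at most $2^me^{-\tau/2}$.
\end{lemma}

\begin{proof}
Almost surely $o$ is not on the boundary of the hull. Call an $l$-tuple,
$1\le l\le m$, admissible if the point $z$ of its affine hull nearest to $o$ lies in
the relative interior of its convex hull. Let $H=\{x:\ip{x-z}{o-z}>0\}$. The empty
tuple is admissible with $H=\R^m$. Almost surely, $o$ is outside the hull if and
only if some admissible tuple of the process has no points in its $H$, and that
tuple is then unique. By the Mecke formula the probability of this event is
\[
\sum_{l=0}^m\frac1{l!}\int_{\text{admissible}}e^{-\mu(H)}\,d\mu^l .
\]
This is at most $2^me^{-\tau/2}$ times the same expression for $\mu/2$, which is
a probability.
\end{proof}

\section{Proof of Theorem \ref{upper}}

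For every $0<\eps\le\eps_0$ we construct a polytope $P$ with
\begin{equation}\label{goal}
\Delta_s(B,P)\le C\eps\omega,\qquad f_k(P)\le(1+C\alpha/\eps)^{d/2}.
\end{equation}
The theorem follows by taking $\eps=C\alpha/(M^{2/d}-1)$ and using Lemma
\ref{compare}. If this number exceeds $\eps_0$, any simplex inside $B$ will do.

\medskip\noindent{\bf The case $k\ge n/2$.}
Put $m=n-k$, $R^2=\eps/\sqrt m$ and $s=R/\sqrt m$. Split
$\R^n=\R^{n_1}\times\dots\times\R^{n_m}$ with the $n_l$ as equal as possible. Then
$n_l\ge2$ and $n/(2m)\le n_l\le2n/m$. Let $X_l\subset\R^{n_l}$ be the union of
\begin{itemize}
\item a Poisson process with on average one point in a ball of radius $s$, and
\item a uniformly random translate of the lattice $5sn_l^{-1/2}\mathbb Z^{n_l}$.
\end{itemize}
All these choices are independent. The lattice has covering radius $5s/2$. Its
density is smaller than that of the Poisson process, because $2\pi e<25$. Let
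$X=X_1\times\dots\times X_m$, $\mu=\E\dist(0,X)^2$ and $u(x)=\dist(x,X)^2-\mu$.
Then $\mu\le7R^2$ and $|u|\le7R^2$. Define
\[
P=\{x:|x|^2\le1+u(x)\}=\{x:2\ip xa-|a|^2\le1-\mu\text{ for all }a\in X\}.
\]
This set is bounded and $X$ is locally finite, so $P$ is a polytope. It contains
$\sqrt{1-\mu}\,B$.

We first estimate the deviation. The variable $E_l=(\dist(0,X_l)/s)^{n_l}$
satisfies $\PP(E_l>t)\le e^{-t}$ and $\PP(E_l<t)\le2t$. Moreover,
\[
n\,|\dist(0,X_l)^2-s^2|\le\frac{2ns^2}{n_l}\max\{E_l,-\log E_l\}
\le4R^2\max\{E_l,-\log E_l\}.
\]
So $nu(0)$ is a sum of $m$ independent centered variables with exponential tails
at scale $R^2$. Bernstein's inequality gives $\|nu(0)\|_p\le Cp\sqrt mR^2=Cp\eps$
for all $p\ge1$. Since the law of $u(x)$ does not depend on $x$, Fubini's theorem
yields
\[
\E\Delta_v(B,P)=|B|\,\E\bigl|(1+u(0))^{n/2}-1\bigr|
\le|B|\,\E\bigl(e^{n|u(0)|}-1\bigr)\le C\eps|B| .
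\]
We have $|\partial P|\le n|P|/\sqrt{1-\mu}$ and
$|\partial(P\cap B)|\ge n|P\cap B|$. Hence
$\Delta_s(B,P)\le n\Delta_v(B,P)+\mu n|P|$ and $\E\Delta_s(B,P)\le C\eps\omega$.

Next we count faces. The function $|x|^2-u(x)$ is affine on each Voronoi cell of
$X$. So each $k$-face of $P$ is the intersection of $\partial P$ with a Voronoi
face of codimension $m-1$ or $m$. Such a face is a product of Voronoi faces of the
$X_l$, of codimensions $j_l$ with $\sum j_l\le m$. There are at most $4^m$ such
sequences $(j_l)$.

Fix the lattice translates and tile $\R^n$ by the boxes
$\Pi=\Pi_1\times\dots\times\Pi_m$, where $\Pi_l$ is a lattice cube. A Voronoi face
of $X_l$ of codimension $j_l$ is an intersection of $j_l+1$ cells. If it meets
$\Pi_l$, their sites are among the $K_l$ points of $X_l$ within $5s$ of the center
of $\Pi_l$. The $K_l$ are independent, and $K_l$ is a constant at most $8^{n_l}$
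plus a Poisson variable of mean $5^{n_l}$. So $\E\binom{K_l}i\le13^{n_li}$, and the
expected number of relevant faces meeting $\Pi$ is at most $4^m13^{4n}$.

A box has diameter $5R$ and volume at least $(cR)^n|B|$, and $\partial P$ lies
in the shell $||x|-1|\le R$. By comparison of volumes, at most $C^nR^{-d}$ boxes
meet this shell. Since $\alpha\ge\sqrt m/2$, we obtain
$\E f_k(P)\le C^nR^{-d}\le(C\alpha/\eps)^{d/2}$. Markov's inequality gives
(\ref{goal}).

\medskip\noindent{\bf The case $k<n/2$.}
If $n\le3$, then $f_k\le3f_{n-1}$ and the first case applies. So let $n\ge4$. Put
\[
\vartheta=\eps\sqrt n,\qquad h_0^2=\frac1{1+\vartheta},\qquad
r_0^2=\frac\vartheta{1+\vartheta},\qquad\nu=n^2-n-2,
\]
and define $N$ by $-N\phi'(h_0)=\nu h_0/r_0^2$. Then $h_0\ge n^{-1/2}$ and
$N\asymp n^{3/2}h_0r_0^{-d}$. Let $Q$ be the convex hull of a Poisson process with
intensity measure $N\sigma$, and let $P=Q/\rho_0$, where
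$\rho_0^2=h_0^2(1+\vartheta y_0)$.

With probability at least $3/4$ we have $Q\supset\frac12h_0B$. To see this, take
an $h_0/4$-net of the sphere with at most $(12\sqrt n)^n$ points $e$. It suffices
that every cap $\{\ip\theta e\ge3h_0/4\}$ contains a point of the process. The mean
number of points in such a cap is at least
$\frac14h_0N|\phi'(h_0)|\ge n^{3/2}/(8\eps)$, so the union bound applies.

Consider the simplices spanned by $n$ points of the process whose hyperplane has
distance $h\ge h_0/2$ from the origin and has no point of the process beyond it.
Let $\Sigma$ be their union, dilated by $1/\rho_0$. On the event above,
$\Sigma=\partial P$. By the Mecke formula and Lemma \ref{miles}(ii),
\[
\E\int_\Sigma|1-J|=\E\vol_d(\Sigma)\cdot\E|1-e^{-W}\cos\gamma|,\qquad
\cos^2\gamma=\frac{h^2}{h^2+r^2Y},\quad W=\frac d2\log\frac{h^2+r^2Y}{\rho_0^2}.
\]
Here $Y$ is as in Lemma \ref{simplex}, and $h$ is independent of $Y$ with density
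proportional to $e^{-V(h)}=r^\nu e^{-N\phi(h)}$ on $[h_0/2,1)$.

The function $V$ is convex, and $V'(h_0)=0$ by the choice of $N$. Put
$\ell=\eps h_0/n$. For $|h-h_0|\le\ell$ we have $|r^2-r_0^2|\le3n^{-3/2}r_0^2$, and
so
\[
V''(h)\ge N\phi''(h)=\frac{\nu(d-2)h_0h}{r_0^2r^2}\Bigl(\frac r{r_0}\Bigr)^{d-2}
\ge\frac c{\ell^2}.
\]
Thus every step of length $\ell$ away from $h_0$ increases $V$ by at least $c$.
It follows that $\|h-h_0\|_p\le Cp\ell$ for all $p\ge1$. Now write
\[
W=\frac d2\log\frac{h^2(1-Y)+Y}{h_0^2(1-Y)+Y}
+\frac d2\log\frac{1+\vartheta Y}{1+\vartheta y_0}.
\]
The first term has modulus at most $2d|h-h_0|/h_0$. The second has the sign of
$Y-y_0$ and modulus at most $\eps n^{3/2}|Y-y_0|$. Since $(y_0-Y)_+\le2/n$, the
bound of Lemma \ref{simplex} holds for $(y_0-Y)_+$ with every $p\ge1$. Hence
$\E|W|\le C\eps$ and $\|W_-\|_p\le Cp\eps$ for all $p$, which gives
$\E|1-e^{-W}|\le C\eps$. Also
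$\E(1-\cos\gamma)\le\E Y\,\E(r^2/h^2)\le C\vartheta/n\le C\eps$. Therefore
$\E\int_\Sigma|1-J|\le C\eps\,\E\vol_d(\Sigma)$. The radial projection is injective
on $\Sigma$, so $\int_\Sigma J\le\omega$. Consequently
$(1-C\eps)\E\vol_d(\Sigma)\le\omega$ and
\begin{equation}\label{defect}
\E\int_\Sigma|1-J|\le C\eps\omega .
\end{equation}

We claim that
\begin{equation}\label{count}
4\,\E f_k(Q)\le\bigl(1+C(k+1)/\vartheta\bigr)^{d/2}.
\end{equation}
Suppose first that $\vartheta>k/2$. We have $\E f_k(Q)\le N^{k+1}$ and, since
$\vartheta\le\sqrt n$,
\[
(4N)^{2/d}\le(Cn^{3/2})^{2/d}(1+1/\vartheta)\le1+C/\vartheta .
\]
Then (\ref{count}) follows from $(1+t)^{k+1}\le1+(k+1)te^{kt}$.

Now let $\vartheta\le k/2$. If $k+1$ points span a face of $Q$, their image under
the projection along their affine hull is not interior to the projection of $Q$.
Put $a=kd/2$ and $b=(n-k)/2\ge n/4$. By the Mecke formula and Lemmas
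\ref{miles}(i) and \ref{depth},
\[
\E f_k(Q)\le\frac{2^nN^{k+1}}{(k+1)!\,\mathrm B(a,b)}
\int_0^1t^{a-1}h^{2b-2}e^{-N\phi(h)/2}\,dt,\qquad h=\sqrt{1-t}.
\]
Since $(1-t)t^\vartheta\le1/(1+\vartheta)$, we have $h\le h_0t^{-\vartheta/2}$.
With (\ref{caps}) this gives $N\phi(h)/2\ge Kt^{(d+\vartheta)/2}$, where
$K=cN/(h_0\sqrt n)\le Cnr_0^{-d}$. So the integral is at most
$h_0^{2b-2}\Gamma(q)K^{-q}$, where
\[
q=\frac{2a-2\vartheta(b-1)}{d+\vartheta}=k-\frac{\vartheta(n-2)}{d+\vartheta}
\in[k-\vartheta,k].
\]
As $q\ge1/2$, we have $\Gamma(q)\le(k+1)!$. Further,
$1/\mathrm B(a,b)\le(a+b)^b/\Gamma(b)\le C^nk^b$. Since $r_0^{-2\vartheta}\le e$,
we have $K^{k+1-q}\le(Cnr_0^{-d})^{1+\vartheta}\le C^nr_0^{-d}$. Altogether,
\[
\E f_k(Q)\le C^nk^{\frac{n-k}2}h_0^{n-k-2}(h_0\sqrt n)^{k+1}r_0^{-d}
=C^nk\Bigl(\frac nk\Bigr)^{\frac{k+1}2}\Bigl(\frac k\vartheta\Bigr)^{\frac d2}
\le\Bigl(\frac{Ck}\vartheta\Bigr)^{\frac d2}.
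\]
This proves (\ref{count}). Finally $(k+1)/\vartheta\le\sqrt2\,\alpha/\eps$. By
(\ref{radial}), (\ref{defect}), (\ref{count}) and Markov's inequality, $P$
satisfies (\ref{goal}) with probability at least $1/4$. \qed

\section{Proof of Theorem \ref{lower}}

We show that if $|x|^2$ is nearly constant on a facet, then most points of the
facet are close to a $k$-face. For a point $y$ of a polytope $H$ let
\[
\mathcal M(y)=(H-y)\cap(y-H)
\]
be its Macbeath region, with support function $h_{\mathcal M(y)}$. The first lemma
uses the Cayley trick for mixed subdivisions, see \cite{HRS}.

\begin{lemma}\label{macbeath}
Let $y$ be uniform in an $m$-dimensional polytope $H\subset\R^m$. For all
$e\in\R^m$,
\[
\E\,h_{\mathcal M(y)}(e)^2\le6(m+2)\Var\ip ye .
\]
\end{lemma}

\begin{proof}
For a face $A$ of $H$ let $L_A$ be the linear space parallel to it. By continuity
we may assume that $e$ is not orthogonal to any nonzero space $L_A\cap L_{A'}$.
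Take the convex hull in $\R^{m+2}$ of the points $(a,1,\ip ae)$ and $(a',0,0)$ with
$a,a'\in H$. Its upper facets project to a dissection of $H\times[0,1]$ into cells
$[A\times\{1\},A'\times\{0\}]$. Here $A$ and $A'$ are the faces of $H$ on which
$\ip\cdot{\xi+e}$ and $\ip\cdot\xi$ are maximal, for some $\xi$. Hence
$e\perp L_A\cap L_{A'}$, and so $\R^m=L_A\oplus L_{A'}$.

Let $t$ be uniform in $[0,1]$ and independent of $y$. In the cell containing
$(y,t)$ there is a unique representation $y=ta+(1-t)a'$ with $a\in A$, $a'\in A'$.
By construction it maximizes $\ip ae$, and hence $\ip{a-a'}e$, among all such
representations with $a,a'\in H$. For $v\in\mathcal M(y)$ the pair $y+(1-t)v$,
$y-tv$ is a competitor. So $\ip{a-a'}e\ge h_{\mathcal M(y)}(e)\ge0$.

Given the cell and $a,a'$, the density of $t$ is proportional to
$t^i(1-t)^{m-i}$, where $i=\dim A$. For this law $\Var t=\E[t(1-t)]/(m+2)$.
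Conditioning therefore gives
\[
\Var\ip ye\ge\frac{\E\bigl[t(1-t)\ip{a-a'}e^2\bigr]}{m+2}
\ge\frac{\E[t(1-t)]\;\E\,h_{\mathcal M(y)}(e)^2}{m+2},
\]
and $\E[t(1-t)]=1/6$.
\end{proof}

Let $L(z)$ be the linear space parallel to the smallest face of $H$ containing $z$,
and let $\delta(z)=\dim L(z)$. The idea of reaching a face of small dimension by
projecting a Gaussian vector comes from discrepancy theory \cite{Rot,ES}.

\begin{lemma}\label{walk}
Let $y$ be uniform in a polytope $H$ of dimension $m\ge1$, and let $\kappa>0$.
There is a random point $w\in H$ with
\[
\E[w\mid y]=y,\qquad\E\,\delta(w)\le\kappa,\qquad
\E|w-y|^2\le\frac{54(m+2)}\kappa\,\E|y-\E y|^2 .
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector and $W(z)=\E\,h_{\mathcal M(z)}(g)$. The set
$\{(z,v):z\pm v\in H\}$ is convex, so $W$ is concave on $H$. By Lemma
\ref{macbeath}, $\overline W=\E W(y)$ satisfies
$\overline W{}^2\le6(m+2)\E|y-\E y|^2$.

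A step with parameter $\lambda>0$ moves $z$ to $z+v$, where $v$ is the point of
$\mathcal M(z)$ nearest to $\lambda g$. The law of $v$ is symmetric. Since
$0\in\mathcal M(z)$, we have $\E|v|^2\le\lambda\E\ip gv\le\lambda W(z)$. The map
$g\mapsto v$ is Lipschitz. Almost everywhere its derivative is $\lambda$ times the
orthogonal projection onto the space parallel to the smallest face of
$\mathcal M(z)$ containing $v$, which is $L(z+v)\cap L(z-v)$. Gaussian integration
by parts gives
\[
\lambda\,\E\dim\bigl(L(z+v)\cap L(z-v)\bigr)=\E\ip gv\le W(z).
\]
Both spaces $L(z\pm v)$ lie in $L(z)$. By the dimension formula and symmetry,
\[
\E\,\delta(z+v)\le\frac{\delta(z)}2+\frac{W(z)}{2\lambda}.
\]
Put $\lambda_i=(2/3)^i\cdot3\overline W/\kappa$. Starting at $y$, take steps with
parameters $\lambda_T,\dots,\lambda_1,\lambda_0$ and independent Gaussian vectors.
Let $w$ be the endpoint. The walk is a martingale, so by concavity the mean of $W$
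never exceeds $\overline W$. Therefore
\[
\E\,\delta(w)\le\frac m{2^{T+1}}+\sum_{i\ge0}\frac{\overline W}{2^{i+1}\lambda_i}
=\frac m{2^{T+1}}+\frac{2\kappa}3,\qquad
\E|w-y|^2\le\sum_{i\ge0}\lambda_i\overline W=\frac{9\overline W{}^2}\kappa .
\]
It remains to take $T$ large.
\end{proof}

For a polytope $G$ let $p_G$ be its point nearest to the origin. For all $y\in G$,
\begin{equation}\label{nearest}
\ip y{p_G}\ge|p_G|^2,\qquad|y-p_G|^2\le|y|^2-|p_G|^2 .
\end{equation}

\begin{prop}\label{facet}
Let $x$ be uniform in a $d$-dimensional polytope $F\subset\R^n$, let
$s^2=\Var|x|^2$, and let $0\le k\le d$. With probability at least $0.9$ there are
faces $G'\subseteq G\subseteq F$ with $\dim G'=k$ and
\[
|x-p_G|^2\le\frac{Cns}{\sqrt{n-k}},\qquad|x-p_{G'}|^2\le\frac{Cns}\alpha .
\]
\end{prop}

\begin{proof}
If $n\le3$, John's theorem and the equivalence of norms on quadratic polynomials
show that $|x|^2$ varies by at most $Cs$ on $F$. Then
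$\operatorname{diam}(F)^2\le Cs$, and any faces will do.

Let $n\ge4$ and $j=\max\{k,\lceil3n/4\rceil\}\le d$. We use the dissection of Rogers
\cite{Rog}. Cut $F=F_d$ into pyramids with apex $p_{F_d}$ over its facets
$F_{d-1}$, cut each base in the same way, and continue. We obtain a dissection of
$F$ into joins $[p_{F_d},\dots,p_{F_j},F_{j-1}]$. For the piece containing $x$ put
$G=F_j$ and $H=F_{j-1}$. Then $x=(1-t)y+tz$, where $y$ is uniform in $H$ given the
piece, and $z\in[p_{F_d},\dots,p_{F_j}]$. In particular $|z|\le|p_G|$. The variable
$t$ is independent of the piece and of $y,z$, and has the beta distribution with
parameters $n-j$ and $j$.

We have $|x|^2=(1-t)|y|^2+t|z|^2-t(1-t)|y-z|^2$. For a quadratic polynomial $u$,
integration by parts gives $\Cov(t,u(t))=u'(t_*)\Var t$, where
$t_*=(n-j+1)/(n+2)\le1/3$. Hence
\[
s\sqrt{\Var t}\ge-\Cov(t,|x|^2)
\ge\Var t\cdot\E\Bigl(|y|^2-|p_G|^2+\frac13|y-z|^2\Bigr).
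\]
Here $\Var t=j(n-j)/(n^2(n+1))\ge c(n-k)/n^2$. Put $\Lambda=ns/\sqrt{n-k}$, so
that $\Lambda\le ns/\alpha$. With (\ref{nearest}) we obtain
\[
\E|y-p_G|^2\le\E(|y|^2-|p_G|^2)\le C\Lambda,\qquad\E|x-y|^2\le C\Lambda .
\]
If $k=j$, take $G'=G$ and apply Markov's inequality.

If $k<j$, apply Lemma \ref{walk} in each $H$ with $\kappa=(k+1)/100$. This gives
$\E|w-y|^2\le Cn\Lambda/(k+1)=Cns/\alpha$. With probability at least $0.99$ we have
$\delta(w)\le k$, and then $w$ lies in a $k$-face $G'$ of $H$. In that case
$|w-p_{G'}|^2\le|w|^2-|p_G|^2$ by (\ref{nearest}). The right side is always
nonnegative. Since $w$ has conditional mean $y$, its expectation is
\[
\E|w-y|^2+\E(|y|^2-|p_G|^2)\le Cns/\alpha .
\]
Markov's inequality and the triangle inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{compare} it suffices to treat $\Delta_v(B,P)=\eps|B|$ with
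$\eps\le\eps_0$. The origin is then interior to $P$. As in \cite{GHK} for $k=0$, we
use the Carbery--Wright inequality and cover half of the sphere by caps.

Let $\mu$ be the image of $\rho^n\,d\sigma$ on $\partial P$. It is uniform on each
facet, $\mu(\partial P)\ge1-\eps$, and $\int|1-|x|^{-n}|\,d\mu=\eps$. Call
$x\in\partial P$ good if $|1-|x|^{-n}|\le50\eps$. Good points satisfy
$||x|^2-1|\le C\eps/n$. Call a facet good if at least half of it consists of good
points. The bad points have measure at most $0.02$, and the bad facets have measure
at most $0.04$.

For a quadratic polynomial $u\ne0$ and $x$ uniform in a convex body,
$\PP(|u(x)|\le t\|u(x)\|_2)\le C\sqrt t$ \cite{CW}. Applied to $|x|^2-1$, this gives
$s\le C\eps/n$ on every good facet. Let $\Omega$ be the set of good points on good
facets for which the conclusion of Proposition \ref{facet} holds. Then
$\mu(\Omega)\ge0.8$, so the radial projection of $\Omega$ has $\sigma$-measure at
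least $0.8(1-50\eps)\ge1/2$.

For $x\in\Omega$ we have $|x-p_G|\le t_0$ and $|x-p_{G'}|\le t$, where
$t_0^2=C\eps/\sqrt{n-k}$ and $t^2=C\eps/\alpha$. The number $t$ may be large, but
$t_0t\le C\eps$. By (\ref{nearest}),
\[
\ip x{p_{G'}}\ge|p_G|^2-t_0|p_{G'}|\ge(|x|-t_0)^2-t_0(|x|+t)\ge\frac12 .
\]
So the angle between $x$ and $p_{G'}$ is at most $\beta=\arctan4t$. There are at
most $M$ points $p_{G'}$. Hence $M$ caps of angular radius $\beta$ cover half of the
sphere, and $M\sin^d\beta\ge1$ by (\ref{caps}). This means that
$M^{2/d}-1\ge\cot^2\beta\ge c\alpha/\eps$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Put $I(t)=t\log(1/t)$. The Gumbel distribution function solves $S'=I(S)$. We show
that the rescaled radial error of any good approximating polytope satisfies
$S'\le I(S)$ in the limit. This comes from two statements in Gauss space. In this
section $n\to\infty$, and for random quantities $o(1)$ refers to convergence in
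probability. The standard normal distribution function is $\Phi$, and
$\Psi=\Phi'/\Phi$. The function $\Psi$ is decreasing and Lipschitz.

The first lemma rests on Slepian's interpolation. Its role is similar to that of
Talagrand's positivity principle for spin glasses.

\begin{lemma}\label{positive}
Let $F\ge0$ be convex and $L$-Lipschitz on $\R^d$. Let $x,x'$ be jointly Gaussian
standard vectors with cross-covariance $\varrho\,\mathrm{Id}$, $0\le\varrho<1$. Then
$\E F(x'-\nabla F(x))\le e^{L^2/2}\|F(x)\|_2$.
\end{lemma}

\begin{proof}
By mollification we may assume that $F$ is smooth with bounded derivatives. The
derivative of the left side in $\varrho$ is
\[
\E\sum_i\partial_{x_i}\partial_{x_i'}F(x'-\nabla F(x))
=-\E\operatorname{tr}\bigl[\nabla^2F(x'-\nabla F(x))\,\nabla^2F(x)\bigr]\le0 .
\]
So we may take $\varrho=0$. Condition on $x$ and apply the Cauchy--Schwarz
inequality to the density of the shifted Gaussian measure.
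\end{proof}

\begin{prop}\label{gauss}
Fix $L\ge1$ and let $b=b_n\to\infty$. For each $n$ let
$f=\max\{-L,\ell_1,\dots,\ell_N\}$ be a random function on $\R^d$, where the
$\ell_i$ are affine, $b/2\le|\nabla\ell_i|\le Lb$, and $\ell_i(0)/b^2\to-1$
uniformly. Let $x$ be an independent standard Gaussian vector, and suppose that the
sequence $f(x)$ is tight. Put $w=|\nabla f(x)|^2/b^2$. Then for every continuous
$\chi\ge0$ with compact support in $(-L,\infty)$,
\[
\E\bigl[w\,\chi(f(x))\bigr]\le\int\chi(y)\,I\bigl(\PP(f(x)\le y)\bigr)\,dy+o(1).
\]
\end{prop}

\begin{proof}
For $0<s<1$ write $x=\sqrt{1-s^2}\,z+sg$ and $x'=\sqrt{1-s^2}\,z+sg'$, with
independent standard Gaussian vectors $z,g,g'$. We work on the event
$f(x)\in\operatorname{supp}\chi$. Given $f,z,g$, put
\[
e=\frac{\nabla f(x)}{|\nabla f(x)|},\qquad a=\ip ge,\qquad
K=\{g':f(x')\le f(x)\},\qquad Q_s=-\E_{g'}\bigl[\ip{g'}e\mid g'\in K\bigr].
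\]
The set $K$ is convex and lies in $\{\ip\cdot e\le a\}$. Let $U$ be its Gaussian
measure. Given $f$ and $z$, the values $f(x)$ and $f(x')$ are independent with the
same law, so $\PP(U\le t)\le t$. By Jensen's inequality $Q_s^2\le2\log(1/U)$. Thus
$Q_s$ is bounded in $L^2$.

\emph{An entropy identity.} Fix $f$ and $y$. Let $u=\mathbf 1_{\{f\le y\}}$ and let
$P_t$ be the Ornstein--Uhlenbeck semigroup. De Bruijn's identity reads
\[
I(\E u(x))=\int_0^\infty\E\ip{\nabla P_tu(z)}{\nabla\log P_tu(z)}\,dt,
\]
and the integrand is nonnegative. With $s^2=1-e^{-2t}$ we have
\[
\nabla P_tu=e^{-t}P_t(\nabla u),\qquad
\nabla\log P_tu(z)=\frac{e^{-t}}s\,\E_{g'}[g'\mid f(x')\le y],\qquad
ds=\frac{e^{-2t}}s\,dt .
\]
Here $-\nabla u$ is the outer unit normal times the surface measure of $\{f=y\}$.
Integrating against $\chi(y)\,dy$, the coarea formula turns the right side into
$\int_0^1\E[\chi(f(x))|\nabla f(x)|Q_s]\,ds$. We keep only $s=v/b$ with $0<v\le T$,
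where $T$ is fixed. Averaging over $f$ and using the concavity of $I$, we get
\begin{equation}\label{entropy}
\int\chi(y)\,I\bigl(\PP(f(x)\le y)\bigr)\,dy
\ge\int_0^T\E\bigl[\chi(f(x))\sqrt w\,Q_{v/b}\bigr]\,dv .
\end{equation}

From now on fix $v$ and put $s=v/b$. Given $f$ and $x$, the variable $a$ is normal
with mean $s\ip xe$ and variance $1-s^2$. If $\ell_i$ is active at $x$, then
$\ip x{\nabla f(x)}=f(x)-\ell_i(0)$. So whenever $f(x)>-L$,
\begin{equation}\label{drift}
a=v/\sqrt w+\xi+o(1),
\end{equation}
where $\xi$ is standard normal and independent of $f,x$. On the event
$f(x)\in\operatorname{supp}\chi$ the error tends to $0$ in $L^2$.

\emph{The values $f(x)$ and $f(x')$ are rarely close.} We use the normal ray
argument of Nazarov \cite{Naz}. Fix $f,z,g$ and $A>0$, and define $a'$ from $g'$ as
$a$ was defined from $g$. The convex function $g'\mapsto f(x')$ has gradient of
length at least $v/2$ where it exceeds $-L$. The outer normal rays from one of its
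level surfaces are disjoint. Hence the part of that surface with $a'\le A$ has
Gaussian surface measure at most $\Psi(-A)$. By the coarea formula, for small
$\eta>0$,
\begin{equation}\label{anti}
\PP_{g'}\bigl(|f(x')-f(x)|\le\eta,\ a'\le A\bigr)\le4\eta\Psi(-A)/v .
\end{equation}
By (\ref{drift}), $a'$ is tight. So if $\eta=\eta_n\to0$, then
$|f(x')-f(x)|\le\eta$ has probability $o(1)$.

\emph{The set $K$ is almost monotone in the direction $e$.} The function
$F=(f+L)/b$ is nonnegative, convex and $L$-Lipschitz, and $F(x)=o(1)$. By Gaussian
concentration, $\E[F(x)^2\mid f]=o(1)$. Lemma \ref{positive} gives
$F(x'-\nabla F(x))=o(1)$. By convexity, for fixed $A$ and large $n$,
\[
f\bigl(x'-4As\sqrt w\,e\bigr)\le f(x')+4Av\,F(x'-\nabla F(x))=f(x')+o(1).
\]
Together with (\ref{anti}) this shows that
\begin{equation}\label{monotone}
\PP\bigl(g'\in K,\ g'-4A\sqrt w\,e\notin K\bigr)=o(1).
\end{equation}
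Among the chords of $K$ parallel to $e$, keep those that meet
$\{\ip\cdot e\le-A\}$, and prolong them to half-lines in the direction $-e$. Let
$\widetilde K$ be their union. Since $\sqrt w\ge1/2$, (\ref{monotone}) shows that
the expected Gaussian measure of $K\triangle\widetilde K$ is at most
$2\Phi(-A)+o(1)$. Each half-line ends at height at most $a$, so the Gaussian mean of
$-\ip\cdot e$ over it is at least $\Psi(a)$. As $A$ is arbitrary and $1/U$ is tight,
we conclude that $Q_s\ge\Psi(a)-o(1)$.

By (\ref{drift}) and the $L^2$ bounds, the right side of (\ref{entropy}) is at least
\[
\E\Bigl[\chi(f(x))\sqrt w\int_0^T\Psi\Bigl(\frac v{\sqrt w}+\xi\Bigr)dv\Bigr]-o(1)
\ge\E\bigl[w\,\chi(f(x))\bigr]\;\E\log\frac{\Phi(\xi+T/L)}{\Phi(\xi)}-o(1).
\]
As $T\to\infty$, the last expectation tends to $-\E\log\Phi(\xi)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $R=M^{-1/d}$, so that $R\to0$. For a polytope with the origin in its interior
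and $\theta$ with law $\sigma$, put
\[
Z_n=-\frac d{R^2}\log\rho(\theta),\qquad w_n=\frac{\gamma(\theta)^2}{R^2}.
\]

\emph{The lower bounds.} Let $P=P_n$ have at most $M$ facets. We may pass to
subsequences, and by Lemma \ref{compare} we may assume
$\E|\rho^n-1|=\Delta_v(B,P)/|B|=O(R^2)$. Then $Z_n$ is tight.

We first control large angles. The set $\{Z_n\le y\}$ is the complement of a union
of open caps centered at the facet normals. A point with $Z_n=y$ lies on the
boundary of such a cap, of angular radius $\gamma$. Move it towards the center by a
distance $t\in[\gamma/d,2\gamma/d]$. The starting point is the unique nearest point
of $\{Z_n\le y\}$ to the image, so this map is injective. Its Jacobian is
$(\sin(\gamma-t)/\sin\gamma)^{d-1}\ge c$. It increases $Z_n$ by at least
$dR^{-2}\log(\cos(\gamma-t)/\cos\gamma)\ge w_n/2$. Since
$|\nabla Z_n|=dR^{-2}\tan\gamma$, the coarea formula gives, for all $A,L>0$,
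\[
\E\bigl[R^{-2}\gamma\tan\gamma\;\mathbf 1_{\{w_n\ge L,\ |Z_n|\le A\}}\bigr]
\le CA\,\PP(Z_n\ge L/2-A).
\]
Hence $w_n$ is tight. Since $1/\cos\gamma-1\le\gamma\tan\gamma$, the variables
$R^{-2}(1/\cos\gamma-1)\mathbf 1_{\{|Z_n|\le A\}}$ are uniformly integrable. Pass to
a subsequence along which $(Z_n,w_n)$ converges in law to $(Z,w)$. By
(\ref{caps}), $\PP(w_n\le t)\le M(R\sqrt t)^d=t^{d/2}$ for $t<1$. So $w\ge1$.

Next we pass to Gauss space. Let $b=\log n$ and $\tau=bR/d$. Let $\theta_0$ have
law $\sigma$, and let $x$ be standard Gaussian in $\theta_0^\perp\cong\R^d$. We take
for $\theta$ the direction of $\theta_0+\tau x$. With $\|\cdot\|_P$ the gauge of
$P$, define
\[
f_0(x)=\frac d{R^2}\Bigl(\frac{\|\theta_0+\tau x\|_P}{\sqrt{1+\tau^2d}}-1\Bigr).
\]
This is a maximum of affine functions. We claim that
\begin{equation}\label{local}
f_0(x)=Z_n+o(1),\qquad\frac{|\nabla f_0(x)|^2}{b^2}=w_n+o(1),\qquad
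\frac{\ip x{\nabla f_0(x)}}{b^2}=1+o(1).
\end{equation}
The first relation holds because $dR^{-2}\tau^2(|x|^2-d)$ is of the order
$b^2/\sqrt d$. For the others, let $\zeta$ be the gradient of the gauge at $\theta$.
It has length $1+o(1)$ and makes the angle $\gamma$ with $\theta$, and
$\nabla f_0(x)$ is $(1+o(1))b/R$ times its projection onto $\theta_0^\perp$. The
angle $\beta$ between $\theta$ and $\theta_0$ is $(1+o(1))bR/\sqrt d=o(R)$. This
gives the second relation. By rotation invariance,
$\tau x=\sin\beta\,(\theta\tan\beta-\eta)$, where $\eta$ is a uniform unit vector in
$\theta^\perp$ given $\theta$. So $\ip\zeta\eta$ is of the order
$R/\sqrt d=o(\beta)$, and $\ip\zeta{\tau x}=(1+o(1))\beta^2$. This gives the third
relation.

Fix $L$ and let $\delta_n\to0$ slowly. Let $f$ be the maximum of $-L$ and of those
affine pieces $\ell$ of $f_0$ with $b/2\le|\nabla\ell|\le Lb$ and
$|\ell(0)/b^2+1|\le\delta_n$. Then $-L\le f\le\max\{-L,f_0\}$, so $f(x)$ is tight.
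By (\ref{local}), $f=f_0$ near $x$ outside an event of probability at most
$\PP(Z\le-L\text{ or }w\ge L^2)+o(1)$. Apply Proposition \ref{gauss} and then let
$L\to\infty$. With $S(y)=\PP(Z\le y)$ we obtain
\begin{equation}\label{hazard}
\E[w\,\chi(Z)]\le\int\chi(y)\,I(S(y))\,dy
\end{equation}
for continuous $\chi\ge0$ with compact support, and hence for all Borel $\chi\ge0$.
As $w\ge1$, the function $S$ is Lipschitz and $S'\le I(S)$ almost everywhere.

Put $S_0=S(0)$. By Fatou's lemma and the substitution $t=S(y)$,
\[
\liminf\frac{\Delta_v(B,P)}{R^2|B|}\ge\int_{-\infty}^0S+\int_0^\infty(1-S)
\ge\int_0^{S_0}\frac{t\,dt}{I(t)}+\int_{S_0}^1\frac{(1-t)\,dt}{I(t)}=:\Lambda .
\]
If $\PP(\mathsf G\le y)=S_0$, then $\Lambda=\E|\mathsf G-y|$, and
$\Lambda=\infty$ if $S_0\in\{0,1\}$. So $\Lambda\ge c_v$.

For the surface area, (\ref{radial}) and Fatou's lemma give
\[
\liminf\frac{D_+}{R^2\omega}\ge\E\Bigl[\Bigl(|Z|+\frac w2\Bigr)\mathbf 1_{\{Z<0\}}\Bigr]
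\ge\int_{-\infty}^0S+\frac{S_0}2 .
\]
For $A>0$ we have $D(1)\ge D(1)-D(e^{-AR^2/d})$. By (\ref{radial}), uniform
integrability and (\ref{hazard}),
\[
\liminf\frac{D(1)}{R^2\omega}
\ge\E\min\{Z_+,A\}-\frac12\E\bigl[w\mathbf 1_{\{0<Z<A\}}\bigr]
\ge\int_0^A\Bigl(1-S-\frac{I(S)}2\Bigr).
\]
The last integrand is nonnegative, since $I(t)\le1-t$. Let $A\to\infty$ and
substitute as before. We get
$\liminf\Delta_s(B,P)/(R^2\omega)\ge\Lambda+S_0-\frac12\ge c_s$.

\emph{The upper bounds.} We use random facets, as in \cite{Kur}. Fix $y\in\R$ and
put $M'=\lfloor M\rfloor-2n$, $R_1=(M'\psi)^{-1/d}=(1+o(1))R$ and
$h^2=1-R_1^2e^{-2y/d}$. Let $v_1,\dots,v_{M'}$ be independent with law $\sigma$, and
let
\[
P=[-2,2]^n\cap\{x:\ip x{v_i}\le h\text{ for all }i\}.
\]
Let $\beta$ be the angle from $\theta$ to the nearest $v_i$. By (\ref{caps}), the
event $\beta>\pi/6$ has probability at most $\exp(-(2R_1)^{-d})$. Since $\rho^n$ and
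$\rho^d/\cos\gamma$ never exceed $2(2\sqrt n)^n$, this event contributes $o(R^2)$ to
both expected relative deviations.

On the event $\beta\le\pi/6$ we have $\gamma=\beta$ and $\rho=h/\cos\beta$. Write
$\sin\beta=R_1E^{1/d}$. By (\ref{caps}), $E$ converges in law to a standard
exponential variable, and on this event $\PP(E>t)\le e^{-t}$ and $\PP(E<t)\le2t$.
Hence
\[
Z_n=-\log E-y+o(1),\qquad w_n=1+o(1),\qquad|Z_n|+w_n\le C(1+|y|+E+|\log E|).
\]
So $(Z_n,w_n)$ converges in law to $(\mathsf G-y,1)$, with uniformly exponential
tails. We may therefore pass to the limit in (\ref{radial}) and in
$\Delta_v(B,P)=|B|\int|\rho^n-1|\,d\sigma$. This gives
\[
\frac{\E\Delta_s(B,P)}{R^2\omega}\to\E|\mathsf G-y|+\PP(\mathsf G\le y)-\frac12,
\qquad\frac{\E\Delta_v(B,P)}{R^2|B|}\to\E|\mathsf G-y| .
\]
Choosing the best $y$ in each case completes the proof.
\end{proof}

\end{document}
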